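\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{RMK}[THM]{Remark}
\numberwithin{equation}{section}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cC}{\mathcal C}
\newcommand{\bw}{\mathbf w}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\rev}{\operatorname{rev}}

\title{The $\mathfrak{sl}_n$ colored Jones polynomials and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Huynh and L\^e extended the Kashaev invariant to every simple Lie algebra by using the color $(N-1)\rho$. They proposed that its exponential growth rate is a universal multiple of the hyperbolic volume. We derive twist formulas and a coproduct expansion formula for this color. With them we prove this higher rank volume conjecture for every $\mathfrak{sl}_n$ on an infinite family of hyperbolic links, and for $\mathfrak{sl}_3$ on the figure-eight knot. The multiple is $(n^3-n)/6$.
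\end{abstract}
\maketitle

\section{Introduction}
Kashaev~\cite{Ka97} conjectured that his invariant of a hyperbolic link $L$ grows like $\exp(N\Vol(L)/2\pi)$. Murakami and Murakami~\cite{MM} identified this invariant with a value of the $\mathfrak{sl}_2$ colored Jones polynomial at $q=e^{2\pi\sqrt{-1}/N}$. Proofs for particular knots start from explicit formulas; see for example Ohtsuki~\cite{Oh} and Chen and Zhu~\cite{CZ}.

Explicit formulas are scarce in higher rank. Garoufalidis, Morton and Vuong~\cite{GMV} treated all $\mathfrak{sl}_3$ colors for torus knots $T(2,b)$. Yuasa~\cite{Yu} treated one-row $\mathfrak{sl}_3$ colors for $2$-bridge links, with the volume conjecture among his motivations. For one-row colors of $\mathfrak{sl}_n$, Kawagoe~\cite{Kw} and Chen, Liu and Zhu~\cite{CLZ} formulated a volume conjecture and verified it for the figure-eight knot. The limit there is the same volume as for $\mathfrak{sl}_2$.

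Huynh and L\^e~\cite{HL} proposed instead the color $(N-1)\rho$, where $\rho$ is the half sum of the positive roots. We write $\langle L\rangle^{(n)}_N$ for the resulting $\mathfrak{sl}_n$ invariant. They suggested that its growth rate is the volume times a constant depending only on the Lie algebra. A natural candidate for the constant comes from the holonomy composed with the irreducible representation $PSL_2(\mathbb C)\to PSL_n(\mathbb C)$. This representation has volume $\frac{n^3-n}{6}\Vol(L)$~\cite{GTZ}, which is the largest possible~\cite{BBI}, and it governs the state integrals of~\cite{DGG}. The conjecture then reads
\begin{equation}\label{conj}
\lim_{N\to\infty}\frac{2\pi}{N}\log\bigl|\langle L\rangle^{(n)}_N\bigr|=\frac{n^3-n}{6}\Vol(L).
\end{equation}
We know of no hyperbolic link for which \eqref{conj} has been established with $n\ge3$.

In this paper we prove \eqref{conj} in every rank for infinitely many links. Let $L_k$ be the closure of the $3$-braid $(\sigma_1\sigma_2^{-1})^{3k}$ together with its braid axis. Thus $L_1$ consists of the Borromean rings and an axis. Theorem~\ref{links} states that for all $n\ge2$ and $k\ge1$ there is a constant $C_{n,k}>0$ with
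\[
\bigl|\langle L_k\rangle^{(n)}_N\bigr|\sim C_{n,k}\,N^{(n^2-1)/2}\exp\Bigl(\frac{n^3-n}{6}\cdot\frac{N}{2\pi}\Vol(L_k)\Bigr).
\]
We also prove \eqref{conj} for $\mathfrak{sl}_3$ and the simplest hyperbolic $2$-bridge knot. Theorem~\ref{knot} states that
\[
\bigl|\langle 4_1\rangle^{(3)}_N\bigr|\sim\frac{N^4}{\sqrt{21}}\exp\Bigl(4\cdot\frac{N}{2\pi}\Vol(4_1)\Bigr).
\]

Several ingredients have precedents. Knot invariants built from Nichols algebras appear in~\cite{GK}, and cyclic representations of a Borel subalgebra in~\cite{Ka94}. We use Feigin's homomorphism and the quantum transition maps between words~\cite{Be}. Our expansion into $(n^3-n)/6$ moves parallels the flip of Fock and Goncharov~\cite{FG} and the cluster $R$-matrix of Schrader and Shapiro~\cite{SS}. The last step is Laplace's method, as in the $\mathfrak{sl}_2$ computation of~\cite{BWY}.

Section~2 fixes notation. Section~3 gives twist formulas for the color $(N-1)\rho$. Section~4 gives the coproduct expansion formula, which turns a braid trace into a sum of products of quantum binomial coefficients. Section~5 contains the two asymptotic formulas.

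\section{Preliminaries}
This section collects the estimates and the representation theory that we need.

\subsection{$q$-Pochhammer symbols and the Lobachevsky function}
Let $N\ge3$. Put $q^x=e^{2\pi\sqrt{-1}x/N}$ and $v=q^{1/2}$. We write $(q)_k=\prod_{l=1}^k(1-q^l)$. The Gaussian polynomial $\binom ej_q$ is zero unless $0\le j\le e$, and ${e\brack j}=v^{-j(e-j)}\binom ej_q$. Put $\Pi_k=\prod_{l=1}^k2\sin(\pi l/N)$, which vanishes for $k\ge N$. Then
\begin{equation}\label{Pi}
(q)_k=(-\sqrt{-1})^kv^{k(k+1)/2}\Pi_k,\qquad
{e\brack j}=\frac{N}{\Pi_j\Pi_{e-j}\Pi_{N-1-e}}\quad(0\le j\le e<N).
\end{equation}
Let $\Lambda(\theta)=-\int_0^\theta\log|2\sin t|\,dt$. The regular ideal tetrahedron has volume $\nu=3\Lambda(\pi/3)=2\Lambda(\pi/6)$.

\begin{LEM}\label{est}
There are constants $c,c_0>0$ and a positive definite quadratic form $Q_0$ with the following properties.
\begin{enumerate}
\item Write $k=5N/6+\xi$. Then $\Pi_k\le N^{O(1)}e^{N\nu/2\pi-c\xi^2/N}$. Uniformly for $|\xi|\le N^{3/5}$,
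\[
\Pi_k\sim N^{1/2}e^{N\nu/2\pi}e^{-\sqrt3\pi\xi^2/2N}.
\]
\item Let $0\le j\le e<N$ and write $(e,j)=(2N/3,N/3)+\xi$. Then ${e\brack j}\le N^{O(1)}e^{N\nu/\pi-c|\xi|^2/N}$. Uniformly for $|\xi|\le N^{3/5}$,
\[
{e\brack j}\sim c_0N^{-1/2}e^{N\nu/\pi}e^{-Q_0(\xi)/N}.
\]
\end{enumerate}
\end{LEM}
\begin{proof}
The Euler--Maclaurin formula gives $\log\Pi_k=-\frac N\pi\Lambda(\frac{\pi k}N)+O(\log N)$ for $0\le k<N$. When $k/N$ stays away from $0$ and $1$, the error term is $\frac12\log(2N\sin\frac{\pi k}N)+O(1/N)$. On $[0,\pi]$ the function $-\Lambda$ has its only maximum at $5\pi/6$. On triples of nonnegative angles with sum $\pi$, the function $\sum\Lambda(\theta_i)$ has its only maximum at $\theta_i=\pi/3$. Both maxima are nondegenerate. Now apply \eqref{Pi} and Taylor's formula.
\end{proof}

\subsection{The $\mathfrak{sl}_n$ Kashaev invariant}
Let $\alpha_1,\dots,\alpha_{n-1}$ be the simple roots of $\mathfrak{sl}_n$, with $(\alpha_i,\alpha_i)=2$. We write $|\alpha|=(\rho,\alpha)$ for the height, and put
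\[
m=n(n-1)/2,\qquad \lambda=(N-1)\rho,\qquad \langle\alpha\rangle=\tfrac12(\alpha,\alpha)-|\alpha|.
\]
Consider Lusztig's quantum group at $v$, with $\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i$. Let $V$ be the Weyl module with highest weight $\lambda$ and highest weight vector $\eta$. This is the Steinberg module. It is simple and self-dual, and has dimension $N^m$. The only formula for the braiding $\sigma$ of $V\otimes V$ that we need is
\begin{equation}\label{braid}
\sigma(u\otimes\eta)=v^{(\lambda,\mu)}\,\eta\otimes u\qquad(u\text{ of weight }\mu).
\end{equation}

\begin{DEF}
Color every component of a link $L$ by $V$ and cut one component open. The scalar by which this $(1,1)$-tangle acts on $V$ is denoted by $\langle L\rangle^{(n)}_N$. It is the $\mathfrak{sl}_n$ colored Jones polynomial of color $\lambda$, normalized to be $1$ on the unknot and evaluated at $q$.
\end{DEF}
Framings change this number by a factor of modulus one. We write $\doteq$ for equality up to such a factor.

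\subsection{The Nichols algebra}
Let $b$ be a bilinear form on the root lattice with $b(\alpha,\gamma)+b(\gamma,\alpha)=(\alpha,\gamma)$, and put $\epsilon(\alpha,\gamma)=b(\alpha,\gamma)-b(\gamma,\alpha)$. We use two choices.
\begin{itemize}
\item The \emph{symmetric form} is $b=\frac12(\ ,\ )$.
\item The \emph{integral form} has $b(\alpha_i,\alpha_i)=1$ and $b(\alpha_{i-1},\alpha_i)=-1$, and vanishes on all other pairs of simple roots.
\end{itemize}
Throughout, $x$ and $y$ denote elements of weights $\alpha$ and $\gamma$. In a tensor product of graded algebras, $x^{(r)}$ denotes $x$ placed in the $r$th factor, and we impose
\begin{equation}\label{comm}
x^{(r)}y^{(s)}=q^{b(\alpha,\gamma)}y^{(s)}x^{(r)}\qquad(r<s).
\end{equation}

Let $\mathcal F$ be the free algebra on generators $x_i$ of weight $\alpha_i$, with the coproduct $\Delta x_i=x_i^{(1)}+x_i^{(2)}$. The \emph{Nichols algebra} $\fu$ is the quotient of $\mathcal F$ by the largest coideal that is graded by degree and lies in degrees at least $2$. We write $\Delta x=\sum x'\otimes x''$, where $x'$ and $x''$ have weights $\alpha'$ and $\alpha''$.

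We use the following standard facts; see \cite{AS} and \cite[\S35.4]{Lu}. For the symmetric form, $\fu$ is the algebra generated by the $F_i$, and $x\mapsto x\eta$ is a bijection $\fu\to V$. For another form $b$, the product is multiplied by $v^{\epsilon(\alpha,\gamma)/2}$. The algebra $\fu$ is local of dimension $N^m$. Its socle is spanned by one element $\Omega$, of weight $2\lambda$. There are linear maps $S_\pm$ of $\fu$ with $S_\pm(1)=1$, $S_\pm(x_i)=-x_i$ and
\begin{equation}\label{S}
S_+(xy)=q^{b(\alpha,\gamma)}S_+(y)S_+(x),\qquad S_-(x)=q^{-\langle\alpha\rangle}S_+(x).
\end{equation}
The map $S_-$ is the antipode. For the symmetric form, $S_\pm(x)=(-1)^{|\alpha|}v^{\pm\langle\alpha\rangle}\rev(x)$, where $\rev$ reverses words.

\section{Twist formulas}
We now describe the action of $3$-braids on $V^{\otimes3}$ in terms of $\fu$, and express the two kinds of invariants as traces.

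\subsection{Half twists}
Consider the operators $F_i\otimes K_i^{-1}\otimes K_i^{-1}$, $1\otimes F_i\otimes K_i^{-1}$ and $1\otimes1\otimes F_i$ on $V^{\otimes3}$. Multiply each by $v^{\epsilon(\alpha_i,\mu)/2}$ on the subspace of weight $3\lambda-\mu$, and call the results $x_i^{(1)},x_i^{(2)},x_i^{(3)}$. They satisfy \eqref{comm}. Acting on $\eta^{\otimes3}$, they identify $V^{\otimes3}$ with the algebra $\fu^{\otimes3}$.

Braids commute with the diagonal action of $\fu$, which is left multiplication by the elements $x_i^{(1)}+x_i^{(2)}+x_i^{(3)}$. Hence they act on
\[
\cC=\fu^{\otimes3}\Big/\sum_i\bigl(x_i^{(1)}+x_i^{(2)}+x_i^{(3)}\bigr)\fu^{\otimes3}.
\]
This is a right $\fu^{\otimes3}$-module. We write $\equiv$ for equality in $\cC$, and drop the constant factor $v^{(\lambda,\lambda)}$ from $\sigma$.

\begin{PROP}[Half twist formulas]\label{half}
The diagonal action makes $V^{\otimes3}$ a free $\fu$-module, and $x\otimes y\mapsto x^{(1)}y^{(3)}$ is a bijection $\fu\otimes\fu\to\cC$. Under this bijection,
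\begin{align}
\sigma_1(x\otimes y)&=q^{|\alpha|}\sum S_+(x')\otimes S_-(x'')\,y,\label{s1}\\
\sigma_2^{-1}(x\otimes y)&=q^{-|\gamma|}\sum q^{b(\alpha,\gamma')}S_+(y')\,x\otimes S_-(y'').\label{s2}
\end{align}
\end{PROP}
\begin{proof}
We claim that for every $u\in\fu^{\otimes3}$,
\begin{equation}\label{gauge}
y^{(2)}u\equiv\sum S_+(y')^{(1)}S_-(y'')^{(3)}u.
\end{equation}
Suppose this holds for $y$. We have
\[
x_i^{(2)}y^{(2)}u\equiv-(x_i^{(1)}+x_i^{(3)})y^{(2)}u=-y^{(2)}\bigl(q^{b(\alpha_i,\gamma)}x_i^{(1)}+q^{-b(\gamma,\alpha_i)}x_i^{(3)}\bigr)u.
\]
By the hypothesis and \eqref{S}, the right side is equivalent to
\[
\sum\Bigl(S_+(x_iy')^{(1)}S_-(y'')^{(3)}+q^{-b(\gamma',\alpha_i)}S_+(y')^{(1)}S_-(x_iy'')^{(3)}\Bigr)u.
\]
This is \eqref{gauge} for $x_iy$, so the claim follows by induction.

Hence the elements $x^{(1)}y^{(3)}$ span $\cC$. By Nakayama's lemma, $V^{\otimes3}$ is generated over $\fu$ by $N^{2m}$ elements. Its dimension is $N^{3m}$, so it is free on them.

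The vector $x^{(1)}y^{(3)}$ has $\eta$ in its middle factor. So \eqref{braid} and the equality $q^{(\lambda,\alpha)}=q^{-|\alpha|}$ give
\begin{equation}\label{simple}
\sigma_1(x^{(1)}y^{(3)})=q^{|\alpha|}x^{(2)}y^{(3)},\qquad
\sigma_2^{-1}(x^{(1)}y^{(3)})=q^{-|\gamma|}x^{(1)}y^{(2)}.
\end{equation}
Applying \eqref{comm} and \eqref{gauge} yields \eqref{s1} and \eqref{s2}.
\end{proof}

\begin{PROP}\label{axis}
Let $L$ be the closure of a $3$-braid $\beta$ together with its axis. Then $\langle L\rangle^{(n)}_N\doteq N^m\tr(\beta\mid\cC)$.
\end{PROP}
\begin{proof}
Cut the axis open and first let $v$ be generic. A ring colored by $V_\mu$ acts on $V_\lambda$ by the character of $V_\mu$ at $v^{2(\lambda+\rho)}$. Decomposing $V_\lambda^{\otimes3}$ shows that the invariant is the trace of $\beta$ on $V_\lambda^{\otimes3}$, with weight $v^{2(\lambda+\rho,\kappa)}$ on the $\kappa$ weight space.

At our root of unity this factor is $e^{2\pi\sqrt{-1}(\rho,\kappa)}$, which is constant on $V^{\otimes3}$. Filter the free module $V^{\otimes3}$ by the powers of the maximal ideal of $\fu$. The associated graded space is $\fu\otimes\cC$, and $\beta$ acts on its second factor.
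\end{proof}

\subsection{Full twists and the figure-eight knot}
In this subsection $b$ is the symmetric form. Define $M\colon\fu\to\fu$ by
\[
M(y)=\sum q^{|\gamma'|}v^{(\gamma',\gamma'')}y''S_+(y').
\]
Expanding $\Delta(x_iy)$ shows that
\begin{equation}\label{M}
M(1)=1,\qquad M(x_iy)=x_iM(y)-q\,v^{(\alpha_i,\gamma)}M(y)x_i.
\end{equation}

\begin{PROP}\label{eight}
For every $n$,
\[
\langle4_1\rangle^{(n)}_N\doteq\sum_\gamma(-1)^{|\gamma|}v^{-(\gamma,\gamma)/2-|\gamma|}\tr(M\circ\rev\circ M\mid\fu_\gamma).
\]
\end{PROP}
\begin{proof}
Identify $V^*$ with $V$. The long figure-eight knot is $(\mathrm{ev}\otimes1)\sigma_2^{-2}\sigma_1^2(1\otimes\mathrm{coev})$. Let $\int\colon\fu\to\mathbb C$ be the coefficient of $\Omega$. Let $\phi\colon\cC\to\mathbb C$ be the coefficient of $\Omega\otimes1$.

The coefficient of $\eta$ in $\mathrm{ev}\otimes1$ descends to $\cC$, and by weights it is a multiple of $\phi$. As above, $V\otimes V$ is free over $\fu$. The vector $\mathrm{coev}$ lies in its socle and has weight zero, so it is a multiple of $\Omega\cdot(\eta\otimes\eta)$. Since $(x_i^{(2)}+x_i^{(3)})u\equiv-x_i^{(1)}u$, the class of $\eta\otimes\mathrm{coev}$ is a multiple of $\Omega\otimes1$. The zigzag identity fixes the product of the two multiples, and we get
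\[
\langle4_1\rangle^{(n)}_N\doteq\phi\bigl(\sigma_2^{-2}\sigma_1^2(\Omega\otimes1)\bigr).
\]

Let $\alpha+\gamma=2\lambda$, and note that $v^{(2\lambda,\gamma)}=q^{-|\gamma|}$. Formula \eqref{s2} gives $\phi\sigma_2^{-1}(x\otimes y)=q^{-3|\gamma|}\int S_-(y)x$. We apply \eqref{s2} again, with $S_-^2(y'')=v^{-2\langle\gamma''\rangle}y''$, and obtain
\begin{equation}\label{cov}
\phi\sigma_2^{-2}(x\otimes y)=q^{-3|\gamma|}v^{-(\gamma,\gamma)}\int M(y)x.
\end{equation}

Next we compute $\xi=\sigma_1^2(\Omega\otimes1)\doteq\sigma_1(\Omega^{(2)})$. We have
\[
\Omega^{(2)}(q^{-1}x_i^{(1)}+qx_i^{(3)})=(x_i^{(1)}+x_i^{(3)})\Omega^{(2)}\equiv-(x_i\Omega)^{(2)}=0.
\]
By \eqref{simple}, $\sigma_1$ commutes with right multiplication by $x_i^{(3)}$. It also turns right multiplication by $x_i^{(1)}$ into right multiplication by $qx_i^{(2)}$. Hence $\xi\,(x_i^{(2)}+qx_i^{(3)})\equiv0$. Writing $\xi=\sum x\otimes y$, this says
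\[
\sum\Bigl(v^{(\alpha_i,\alpha-\gamma)}x_ix\otimes y+v^{-(\alpha_i,\gamma)}x\otimes x_iy-q\,x\otimes yx_i\Bigr)=0.
\]
Define $B(z)=\sum(\int zx)\,y$. For $z$ of weight $\mu$, the last relation becomes
\[
B(zx_i)=-q^3v^{(\alpha_i,\mu)}\bigl(x_iB(z)-q\,v^{(\alpha_i,\mu)}B(z)x_i\bigr).
\]
Moreover $|B(1)|=1$ by \eqref{s1}. Comparing with \eqref{M}, we get $B(z)=B(1)\,q^{3|\mu|}MS_+(z)$.

By \eqref{cov}, the invariant is $\sum_\gamma q^{-3|\gamma|}v^{-(\gamma,\gamma)}\tr(BM\mid\fu_\gamma)$ up to a factor of modulus one. This is the stated sum.
\end{proof}

\section{Coproduct expansion formula}
In this section $b$ is the integral form. We deform $\fu$ into an algebra with a monomial basis, in which the coproduct is a product of binomial matrices. The deformation does not change the traces of Proposition~\ref{axis} for pure braids.

\subsection{Cyclic algebras}
Consider a word $i_1\cdots i_p$ in the letters $1,\dots,n-1$, in which the $k$th letter carries a parameter $s_k$ of modulus one. Its \emph{cyclic algebra} is generated by elements $t_k$ of weight $\alpha_{i_k}$, with the relations
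\[
t_kt_l=q^{b(\alpha_{i_k},\alpha_{i_l})}t_lt_k\quad(k<l),\qquad t_k^N=s_k.
\]
It has dimension $N^p$ and is graded by weights modulo $N$. Exchanging adjacent letters that differ by at least $2$ does not change it. Put $X_i=\sum_{i_k=i}t_k$.

Let $\omega$ be the skew form on $\mathbb Z^p$ whose value on the $k$th and $l$th basis vectors is $b(\alpha_{i_k},\alpha_{i_l})$ for $k<l$. For $a\in\mathbb Z^p$, we normalize the monomials $t^a$ by $t^at^c=v^{\omega(a,c)}t^{a+c}$. Up to a factor of modulus one, $t^a$ depends only on $a$ modulo $N$. We write $\alpha$ and $\gamma$ for the weights of $a$ and $c$ in the root lattice.

Parameters will be written as subscripts on letters.

\begin{LEM}\label{move}
Let $s_1$, $s_2$ and $s=s_1+s_2$ have modulus one. Consider the following moves on a subword, of levels $1$ and $\ell\ge2$ respectively:
\[
1_{s_1}1_{s_2}\to1_s,\qquad
\ell_{s_1}(\ell-1)_s\,\ell_{s_2}\to(\ell-1)_{s_2}\,\ell_s\,(\ell-1)_{s_1}.
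\]
Each move gives a homomorphism from the algebra of the new word to the algebra of the old word that fixes every $X_i$. For $e\ge0$ it acts on monomials as follows, where only the exponents on the subword are shown:
\begin{align*}
(e)&\mapsto\sum_j{e\brack j}\,(j,\ e-j),\\
(a_1,\ a_1+a_3+e,\ a_3)&\mapsto\sum_j{e\brack j}\,(a_3+j,\ a_1+a_3,\ a_1+e-j).
\end{align*}
\end{LEM}
\begin{proof}
For the first move, send the new generator to $t_1+t_2$ and use the $q$-binomial theorem.

For the second move, the old generators satisfy $t_1t_2=t_2t_1$, $t_1t_3=qt_3t_1$ and $t_2t_3=q^{-1}t_3t_2$. Put
\[
t_2'=t_1+t_3,\qquad t_1'=(t_2')^{-1}t_3t_2,\qquad t_3'=(t_2')^{-1}t_1t_2.
\]
Then $t_1'+t_3'=t_2$, and
\[
t_1't_2'=q^{-1}t_2't_1',\qquad t_1't_3'=qt_3't_1',\qquad t_2't_3'=t_3't_2'.
\]
The $N$th powers of $t_1',t_2',t_3'$ are $s_2,s,s_1$. So we have a homomorphism.

The new monomials $(1,1,0)$ and $(0,1,1)$ are sent to the old monomials $(0,1,1)$ and $(1,1,0)$. These two, and all generators outside the subword, $q$-commute in the same way with $t_1$ as with $t_3$. The formula therefore follows from $(t_1+t_3)^e=\sum_j{e\brack j}t^{(j,0,e-j)}$.
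\end{proof}

\subsection{Expansion of the coproduct}
Fix the word of length $m$
\[
\bw=(1\,2\cdots n{-}1)(1\,2\cdots n{-}2)\cdots(1\,2)(1).
\]
The letter $\ell$ of its $r$th block is denoted by $(\ell,r)$. Let $H_s$ be the cyclic algebra of $\bw$ with all parameters equal to $s$. Let $h\in\mathbb Z^m$ give the exponent $\ell$ to every letter $\ell$. Its weight is $\sum\ell(n-\ell)\alpha_\ell=2\rho$. Put $D=(n^3-n)/6$.

Given a sequence of moves, a \emph{labelling} assigns exponents to the letters of all the words in the sequence. At each move they must be related as in Lemma~\ref{move}, for some pair $(e,j)$.

\begin{THM}[Coproduct expansion formula]\label{cop}
The word $\bw_{s_1}\bw_{s_2}$ is carried to $\bw_s$ by commutations and $D$ moves of Lemma~\ref{move}. The composite homomorphism $\Delta\colon H_s\to H_{s_1}\otimes H_{s_2}$ satisfies $\Delta X_i=X_i^{(1)}+X_i^{(2)}$.

A labelling is freely determined by the exponents $a$ on $\bw$ and the $D$ numbers $j$. Let $(a',a'')$ be its exponents on $\bw\bw$. Then the following hold.
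\begin{enumerate}
\item Every exponent is an integral linear combination of the numbers $e$ and $j$.
\item There is a labelling with $a=2h$, $a'=a''=h$ and all pairs $(e,j)$ equal to $(2,1)$.
\item A linear function of $(a',a'')$ that does not depend on the numbers $j$ is a function of $\alpha'+\alpha''$.
\end{enumerate}
\end{THM}
\begin{proof}
We insert the letters of the first copy of $\bw$ into the second copy, starting from the right. A letter $\ell\ge2$ standing before the $r$th block commutes up to the letters $(\ell-1,r)$ and $(\ell,r)$. There it makes a move of level $\ell$. The block is restored, and a letter $\ell-1$ commutes on to the next block. A letter $1$ merges with the first letter of the block it stands before. So inserting the letter $i$ takes $i$ moves, and the total is $\sum_ii(n-i)=D$.

We check the parameters. Call $\{(\ell,r):\ell+r=i+1\}$ the $i$th diagonal. Inserting $i_{s_1}$ involves only the diagonals $i$ and $i-1$. If their parameters are $s_2$ and $s$ respectively, then all the moves are of the required form, and the two parameters are exchanged.

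Suppose the first $p-1$ diagonals have parameter $s$ and the others have $s_2$. Then we can insert $p,p-1,\dots,1$ in turn, after which the first $p$ diagonals have parameter $s$. Doing this for $p=1,\dots,n-1$ proves the first assertion.

(1) Each letter $\ell$ in the sequence is one of the three letters $\ell$ of some move of level $\ell$. For $\ell=1$ their exponents are $j$, $e-j$ and $e$. For $\ell\ge2$ they are combinations of $e$, $j$ and exponents of letters $\ell-1$. Induct on $\ell$.

(2) Give a letter $\ell$ the exponent $2\ell$ if its parameter is $s$, and the exponent $\ell$ otherwise.

(3) Attach to each letter its coefficient in the linear function, and pull the function back through the moves. Independence of $j$ forces the two old letters $\ell$ of a move to have equal coefficients. The new letter $\ell$ inherits this coefficient, and the new letters $\ell-1$ inherit that of the old letter $\ell-1$.

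Hence each letter $i$ of the first copy has the coefficient of $(i,1)$. A travelling letter $\ell-1$ forces $(\ell-1,r)$ and $(\ell-1,r+1)$ to have equal coefficients. So all letters with the same value have the same coefficient.
\end{proof}

\subsection{Traces}
Give $(\ell,r)$ the position $P=\ell+2r-n-1$. Two letters whose values differ by at most $1$ occur in $\bw$ in the order of their positions. The letters $\ell$ occupy the positions $-(n-1-\ell),\dots,n-1-\ell$ in steps of $2$. Let $a\mapsto\bar a$ be induced by $P\mapsto-P$, so that $\bar h=h$.

Write $\omega(a,c)=\omega_0(a,c)+\frac12\epsilon(\alpha,\gamma)$. The value of $\omega_0$ on the $k$th and $l$th basis vectors is $\frac12(\alpha_{i_k},\alpha_{i_l})$ for $k<l$. We have
\begin{equation}\label{om}
\omega_0(\bar a,\bar c)=-\omega_0(a,c),\qquad \omega_0(\,\cdot\,,h)=0.
\end{equation}
To see the second equality, fix a letter $\ell$ at position $P$. For each value $\ell-1,\ell,\ell+1$, the number of such letters on its right minus the number on its left is $-P$. Also $2\ell-(\ell-1)-(\ell+1)=0$.

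Define
\begin{equation}\label{St}
S_\pm\colon H_s\to H_{-s},\qquad S_\pm(t^a)=(-1)^{|\alpha|}v^{\pm\langle\alpha\rangle}t^{\bar a}.
\end{equation}
By \eqref{om} this formula satisfies \eqref{S}. It sends the $N$th power of a generator to minus the $N$th power of a generator, so it is well defined. It also sends $X_i$ to $-X_i$.

Let $s,s',s''$ be the three cube roots of unity, in any order. Use $\Delta\colon H_s\to H_{-s''}\otimes H_{-s'}$ in \eqref{s1}, and $\Delta\colon H_{s'}\to H_{-s}\otimes H_{-s''}$ in \eqref{s2}. These formulas then define maps
\[
\tilde\sigma_1\colon H_s\otimes H_{s'}\to H_{s''}\otimes H_{s'},\qquad
\tilde\sigma_2^{-1}\colon H_s\otimes H_{s'}\to H_s\otimes H_{s''}.
\]
The composite $\tilde T=\tilde\sigma_2^{-1}\tilde\sigma_1$ permutes the three parameters cyclically. So $\tilde T^{3k}$ is an endomorphism of $H_s\otimes H_{s'}$.

\begin{PROP}\label{trace}
We have $\langle L_k\rangle^{(n)}_N\doteq N^m\tr(\tilde T^{3k}\mid H_s\otimes H_{s'})$.
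\end{PROP}
\begin{proof}
Let $H_s'\subset H_s$ be the subalgebra generated by the $X_i$, filtered by the degree in the $X_i$. Its associated graded algebra is $\mathcal F/\mathcal I$ for a graded ideal $\mathcal I$. Rescaling all $t_k$ by one constant shows that $\mathcal I$ does not depend on $s$.

By Theorem~\ref{cop}, $\mathcal I$ is a coideal. It lies in degrees at least $2$, because $1,X_1,\dots,X_{n-1}$ are linearly independent. Hence $\mathcal F/\mathcal I$ maps onto $\fu$. Since $\dim H_s=N^m=\dim\fu$, we conclude that $H_s'=H_s$ and $\operatorname{gr}H_s=\fu$.

The product, the coproduct, the maps $S_\pm$ and the scalar factors in \eqref{s1} and \eqref{s2} preserve the filtrations. They induce the corresponding maps on $\fu$. So $\tilde T^{3k}$ is a filtered map whose associated graded map is $(\sigma_2^{-1}\sigma_1)^{3k}$ on $\cC$. The two maps have the same trace, and Proposition~\ref{axis} applies.
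\end{proof}

\section{The volume conjecture}
We finish by estimating the traces found above.

\subsection{The $\mathfrak{sl}_n$ invariants of the links $L_k$}
The complement of $L_k$ fibers over the circle. The fiber is a four-punctured sphere and the monodromy is $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)^{3k}$. The layered triangulation consists of $12k$ regular ideal tetrahedra (see \cite{Gu}), so $\Vol(L_k)=12k\nu$.

\begin{THM}\label{links}
For every $n\ge2$ and $k\ge1$ there is a constant $C_{n,k}>0$ such that, as $N\to\infty$,
\[
\bigl|\langle L_k\rangle^{(n)}_N\bigr|\sim C_{n,k}\,N^{(n^2-1)/2}\exp\Bigl(\frac{n^3-n}{6}\cdot\frac N{2\pi}\Vol(L_k)\Bigr).
\]
\end{THM}
\begin{proof}
\emph{Step 1: the state sum.}
We expand the trace of Proposition~\ref{trace} in monomial bases. A \emph{closed path} consists of a labelling for each of the $6k$ coproducts, and of exponents $(a,c)$ on $\bw\bw$ between consecutive half twists. The half twists must act by
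\[
\tilde\sigma_1\colon(a,c)\mapsto(\bar a',\bar a''+c),\qquad
\tilde\sigma_2^{-1}\colon(a,c)\mapsto(\bar c'+a,\bar c''),
\]
and the last pair must equal the first.

The trace is a sum over closed paths modulo $N$, with $0\le j\le e<N$ at each of the $6kD$ moves. There are $N^{O(1)}$ terms, and the modulus of a term is $\prod{e\brack j}$.

Let $\Gamma$ be the lattice of closed paths with integer exponents and no inequalities imposed. By Theorem~\ref{cop}(1), all exponents of a closed path are integral linear combinations of its pairs $(e,j)$.

We compute the rank of $\Gamma$. A path has $2m+6kD$ free parameters, and closing it imposes $2m$ equations. Apply Theorem~\ref{cop}(3) to the last coproduct. It shows that the only relations among these equations are the $n-1$ relations expressing conservation of weight. Hence $\Gamma$ has rank $6kD+n-1$.

\emph{Step 2: the largest terms.}
Put $h^*=Nh/3$. By Theorem~\ref{cop}(2) there is a closed path $\mathbf p^*\in\Gamma\otimes\mathbb R$ that alternates between $(2h^*,h^*)$ and $(h^*,2h^*)$, with all pairs equal to $(2N/3,N/3)$.

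By Lemma~\ref{est}(2), we may discard every term in which some pair is farther than $N^{3/5}$ from this point. For a remaining term, lift the exponents to integers by their linear expressions in the pairs. The equations defining $\Gamma$ then hold modulo $N$, and also up to an error $O(N^{3/5})$. So they hold exactly when $N$ is large.

The remaining terms thus correspond to the points $\mathbf p\in\Gamma$ near $\mathbf p^*$. Their moduli are asymptotic to
\[
\bigl(c_0N^{-1/2}e^{N\nu/\pi}\bigr)^{6kD}e^{-Q(\mathbf p-\mathbf p^*)/N}.
\]
The form $Q$ is positive definite, because the pairs determine the path.

\emph{Step 3: the phase.}
We compute with the monomials given by the integer path $\mathbf p$. The moves contribute positive numbers, and $t^{(a',a'')}=v^{-b(\alpha',\alpha'')}t^{a'}\otimes t^{a''}$. By \eqref{s1}, \eqref{s2} and \eqref{St}, the two kinds of half twists contribute the phases
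\[
(-1)^{|\alpha|}v^{\Theta_1+2|\alpha|-|\alpha'|+|\alpha''|},\qquad
(-1)^{|\gamma|}v^{\Theta_2-2|\gamma|-|\gamma'|+|\gamma''|},
\]
where
\begin{align*}
\Theta_1&=\tfrac12(\alpha',\alpha')-\tfrac12(\alpha'',\alpha'')-b(\alpha',\alpha'')+\omega(\bar a'',c),\\
\Theta_2&=\tfrac12(\gamma',\gamma')-\tfrac12(\gamma'',\gamma'')-b(\gamma',\gamma'')+2b(\alpha,\gamma')+\omega(\bar c',a).
\end{align*}
Substitute $b=\frac12(\ ,\ )+\frac12\epsilon$ and $\omega=\omega_0+\frac12\epsilon$. In each line, the terms involving $\epsilon$ add up to half the value of $\epsilon(\alpha,\gamma)$ before the twist minus half its value after the twist. They cancel along a closed path, so we omit them.

By \eqref{om}, the terms with $\omega_0$ have zero differential at $\mathbf p^*$. At $\mathbf p^*$, every weight appearing in $\Theta_1$ and $\Theta_2$ equals $\frac{2N}3\rho$. So the differentials at $\mathbf p^*$ are the linear forms
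\[
d\Theta_1=\tfrac N3\bigl(|\alpha'|-3|\alpha''|\bigr),\qquad
d\Theta_2=\tfrac N3\bigl(2|\alpha|+3|\gamma'|-3|\gamma''|\bigr).
\]
The weight $\alpha$ in $\Theta_2$ is the weight $\alpha'$ of the preceding twist. Hence the total quadratic form $\Theta$ has differential $N\Xi$ at $\mathbf p^*$, where
\[
\Xi=\sum\bigl(|\alpha'|-|\alpha''|+|\gamma'|-|\gamma''|\bigr).
\]
Since $\Xi(\mathbf p^*)=0$, we get $\Theta(\mathbf p)=N\Xi(\mathbf p)+\Theta(\mathbf p-\mathbf p^*)$.

The factor $v^{N\Xi(\mathbf p)}=(-1)^{\Xi(\mathbf p)}$ cancels the signs in the phases above. The sum of the remaining linear terms vanishes at $\mathbf p^*$, so it is $O(N^{3/5})$. The phase of the term is therefore $v^{\Theta(\mathbf p-\mathbf p^*)}(1+o(1))$.

\emph{Step 4: summation.}
Rescale $\mathbf p-\mathbf p^*$ by $\sqrt N$. The sum becomes a Riemann sum for the integral of $e^{-Q+\pi\sqrt{-1}\Theta}$ over $\Gamma\otimes\mathbb R$. A Gaussian integral with positive definite real part is nonzero. So the trace is asymptotic to a nonzero constant times
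\[
N^{(6kD+n-1)/2}\,N^{-3kD}\,e^{6kDN\nu/\pi}=N^{(n-1)/2}\exp\Bigl(D\,\frac N{2\pi}\,12k\nu\Bigr).
\]
Multiplying by $N^m$ gives the theorem.
\end{proof}

\subsection{The $\mathfrak{sl}_3$ invariant of the figure-eight knot}
Let $n=3$ and let $b$ be the symmetric form. Let $\mathbf B$ be the algebra generated by $x_1,x_2$ with the two quantum Serre relations. Define $z$ and $w$ by
\[
x_1x_2=v^{1/2}z+v^{-1/2}w,\qquad x_2x_1=v^{-1/2}z+v^{1/2}w.
\]
Then $zw=wz$, the map $\rev$ exchanges $z$ and $w$, and
\[
x_1z=vzx_1,\qquad x_1w=v^{-1}wx_1,\qquad x_2z=v^{-1}zx_2,\qquad x_2w=vwx_2.
\]
The algebra $\fu$ is the quotient of $\mathbf B$ by $x_1^N,z^N,x_2^N$. The monomials $x_1^az^cx_2^e$ form a basis of $\mathbf B$, and those with all exponents less than $N$ form a basis of $\fu$.

Fix the weight $\gamma=(p+d)\alpha_1+d\alpha_2$ with $p\ge0$. In what follows $i+j=i'+j'=d$. The element $x_1^{p+j}z^ix_2^j$ is a nonzero multiple of $x_1^pz^iw^j$ plus terms with larger $i$. Hence the monomials $x_1^pz^iw^j$ form a basis of $\mathbf B_\gamma$, and those with $i<N$ and $p+j<N$ give a basis of $\fu_\gamma$. Put
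\[
K(i'|i)=\sum_{k-l=i'-i}\binom jk_q\binom il_q(-v)^{k+l}q^{kl}.
\]

\begin{LEM}\label{Mlem}
The recursion \eqref{M} defines a map $M$ on $\mathbf B$, and
\[
M(x_1^pz^iw^j)=\sum_{i'}(q)_{p+j'}(q)_{i'}K(i'|i)\,x_1^pz^{i'}w^{j'}.
\]
\end{LEM}
\begin{proof}
Invert $x_1$, and let $\zeta$ be an indeterminate. For $y$ of weight $\gamma$, put $f_r(y)=x_ry-\zeta v^{(\alpha_r,\gamma)}yx_r$. For $y=x_1^pz^iw^j$ with $p\in\mathbb Z$, the commutation rules give
\begin{align*}
x_2y&=x_1^{p-1}\bigl(v^{1/2-p}z+v^{p-1/2}w\bigr)z^iw^j,\\
f_1(y)&=(1-\zeta q^{p+j})\,x_1y,\\
f_2(y)&=x_1^{p-1}\bigl(v^{1/2-p}(1-\zeta q^i)z+v^{p-1/2}(1-\zeta q^{i-p})w\bigr)z^iw^j.
\end{align*}
Let $E$ multiply $y$ by $(\zeta;q)_{p+j}(\zeta;q)_i$. Then $E^{-1}f_1E$ is left multiplication by $x_1$. The operator $E^{-1}f_2E$ is given by the formula for $x_2y$, with multiplication by $z$ and $w$ replaced by the commuting operators
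\[
Z(z^iw^j)=(z-\zeta v^{-1}q^iw)z^iw^j,\qquad W(z^iw^j)=(w-\zeta v^{-1}q^jz)z^iw^j.
\]
So the map $y\mapsto E(x_1^pZ^iW^j1)$ fixes $1$ and turns left multiplication by $x_r$ into $f_r$. Restrict it to $\mathbf B$ and put $\zeta=q$. Expanding $W^j$ and $Z^i$ by the $q$-binomial theorem gives the formula.
\end{proof}

\begin{LEM}\label{Klem}
\begin{enumerate}
\item If $d\le N-2$, then $|K(i'|i)|\le\sum_s{d+1\brack s}$.
\item If $d\ge N-1$ and $i,j,i',j'<N$, then $K(i'|i)=N^{-1}(q)_i(q)_j\,v^{-(i-i')^2}$.
\end{enumerate}
\end{LEM}
\begin{proof}
Put $l=k+i-i'$. The $q$-Pascal rule and the $q$-Vandermonde identity give
\begin{align*}
q^{i+1}K(i'-1|i)-vq^{i'}K(i'|i)
&=(-v)^{i+i'+1}\sum_k\binom jk_q\binom{i+1}{l+1}_qq^{k(l+1)}\\
&=(-v)^{i+i'+1}\binom{d+1}{i'}_q.
\end{align*}
Since $K(-1|i)=0$, this proves (1).

In case (2), the right side vanishes whenever $d-N+2\le i'\le N-1$. So the quantity $v^{(i-i')^2}K(i'|i)/((q)_i(q)_j)$ does not depend on $i'$ in the given range. It is also symmetric in $i$ and $i'$, because
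\[
\frac{K(i'|i)}{(q)_i(q)_j}=\sum_{k-l=i'-i}\frac{(-v)^{k+l}q^{kl}}{(q)_k(q)_l(q)_{j-k}(q)_{i-l}}
\]
and we may exchange $k$ and $l$. Hence it is constant.

For $i=i'=N-1$ we use $\binom{N-1}k_q=(-1)^kq^{-k(k+1)/2}$, and find
\[
K=\sum_k\binom jk_q(-1)^kq^{k(k+1)/2}=(q)_j.
\]
So the constant is $1/(q)_{N-1}=1/N$.
\end{proof}

\begin{THM}\label{knot}
As $N\to\infty$,
\[
\bigl|\langle4_1\rangle^{(3)}_N\bigr|\sim\frac{N^4}{\sqrt{21}}\exp\Bigl(4\cdot\frac N{2\pi}\Vol(4_1)\Bigr).
\]
\end{THM}
\begin{proof}
Recall that $\Vol(4_1)=2\nu$. We use Proposition~\ref{eight}. Exchanging $x_1$ and $x_2$ shows that the weights $(p+d)\alpha_1+d\alpha_2$ and $d\alpha_1+(p+d)\alpha_2$ contribute equally.

By Lemma~\ref{Mlem}, $M$ maps $\mathbf B_\gamma$ into the span of the monomials that give a basis of $\fu_\gamma$. Also $\rev(x_1^pz^{i'}w^{j'})=v^{p(i'-j')}x_1^pz^{j'}w^{i'}$. So the contribution of $\gamma$ is
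\begin{equation}\label{term}
(-1)^pv^{-(p^2+pd+d^2)-p-2d}\sum_{i,i'}v^{p(i'-j')}(q)_{p+j}(q)_{p+j'}(q)_i(q)_{i'}\,K(i'|i)K(i|j').
\end{equation}

Suppose first that $d\le N-2$. By Lemmas~\ref{est} and~\ref{Klem}(1), each Pochhammer symbol is at most $N^{O(1)}e^{N\nu/2\pi}$ in modulus, and each factor $K$ is at most $N^{O(1)}e^{N\nu/\pi}$. Since $i\le d$, either $i$ is far from $5N/6$ or $d$ is far from $2N/3$. So one of these bounds improves by an exponential factor. These weights contribute $O(e^{(4\nu/\pi-\delta)N})$ in total, for some $\delta>0$.

Now let $d\ge N-1$. Insert Lemma~\ref{Klem}(2) and \eqref{Pi} into \eqref{term}. The signs cancel, and so do the linear terms in the exponent of $v$. The quadratic terms are
\begin{multline*}
\tfrac12\bigl((p+j)^2+(p+j')^2+j^2+j'^2\bigr)+i^2+i'^2-(p^2+pd+d^2)\\
+p(i'-j')-(i-i')^2-(i-j')^2=p(i'-i).
\end{multline*}
The sum over $i$ and $i'$ is thus the square of an absolute value, and we obtain
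\begin{equation}\label{squares}
\langle4_1\rangle^{(3)}_N\doteq\frac1{N^2}\sum_{p\in\mathbb Z}\ \sum_{d\ge N-1}\Bigl|\sum_{i+j=d}v^{|p|i}\,\Pi_i^2\,\Pi_j\,\Pi_{j+|p|}\Bigr|^2+O\bigl(e^{(4\nu/\pi-\delta)N}\bigr).
\end{equation}

By Lemma~\ref{est}(1), only the terms with $i$, $j$ and $j+|p|$ within $N^{3/5}$ of $5N/6$ matter. Put
\[
\kappa=\frac{\sqrt3\pi}{2N},\qquad t=d+\frac{|p|}2-\frac{5N}3,\qquad i=\frac{5N}6+\frac t2+u.
\]
Up to a phase independent of $u$, the inner summand is asymptotic to
\[
N^2e^{2N\nu/\pi}\exp\Bigl(-\kappa\bigl(t^2+4u^2+\tfrac12p^2\bigr)+\frac{\pi\sqrt{-1}\,|p|u}N\Bigr).
\]
Replace the sums by integrals. The integral over $u$ produces the factor $\sqrt{\pi/4\kappa}\;e^{-\kappa p^2/12}$. So the main term of \eqref{squares} is asymptotic to
\[
N^2e^{4N\nu/\pi}\,\frac\pi{4\kappa}\iint e^{-2\kappa t^2-7\kappa p^2/6}\,dt\,dp
=N^2e^{4N\nu/\pi}\,\frac{\pi^2}{4\kappa^2}\sqrt{\frac37}
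=\frac{N^4}{\sqrt{21}}\,e^{4N\nu/\pi}.\qedhere
\]
\end{proof}

\begin{RMK}
Theorem~\ref{links} shows that, if the growth rate for hyperbolic links is a universal multiple of the volume, then the multiple for $\mathfrak{sl}_n$ is $(n^3-n)/6$. We have not proved \eqref{conj} for arbitrary hyperbolic links. Both of our proofs use that the complement is built from regular ideal tetrahedra, which places the relevant saddle point at the largest term of the sum. Proposition~\ref{eight} holds for every $n$, but we have estimated it only for $n=3$.
\end{RMK}

\end{document}
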